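# Non-Commutative Fluctuations and Long Range Entanglement in Diffusive Nonequilibrium Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the fluctuating hydrodynamics of a reservoir driven quantum chain whose conserved quantities do not commute. The model is the $SU(n)$ Heisenberg chain with exchange noise, at any ratio of coupling to noise, with its ends held in any two sufficiently close one-site states. We prove, without macrostatistical hypotheses, that its steady state fluctuations converge to an explicit quasi-free *quantum* Onsager–Machlup process, whose correlations are of long range whenever a current flows. We then prove that these correlations can be genuinely quantum. For any two disjoint macroscopic intervals, a sufficiently strong coupling and a slight twist between two polarised reservoirs produce distillable entanglement between the intervals, which does not tend to zero as the chain grows. Thus a diffusive current in a noisy, interacting system can sustain entanglement over macroscopic distances, which thermal equilibrium in one dimension cannot do.

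## 1. Introduction

A diffusive system that carries a steady current between two reservoirs is correlated over distances comparable with its size. This is well understood for classical lattice gases [2–4], for several of which central limit theorems have been proved [5–7]. For quantum systems, Sewell [1] has constructed a general theory from three hypotheses:

(A) fluctuations regress according to the linearised hydrodynamics;

(B) they are locally in equilibrium;

(C) the stochastic currents are chaotic.

He deduces that the fluctuations form a classical Gaussian Markov process, that Onsager's relations hold locally, and that the correlations are generically of long range.

Two problems remain. The first is to obtain such a picture from a microscopic quantum dynamics. The second is to remove the assumption that the conserved quantities commute, which excludes even the components of a magnetic moment [1, Section 2.2]. Behind it lies a question that a classical limit process cannot address: can a steady diffusive current *entangle* distant regions?

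At equilibrium there is no such entanglement. In a Gibbs state of a finite range spin chain, regions farther apart than a fixed length are separable [8, 9]. Out of equilibrium, entanglement over long distances has been found for free fermions [10, 11] and for specially designed double chains [12]. It can also be enforced by confining a system to one sector of a non-abelian symmetry [13], or generated by coupling two systems to a common bath [14]. For noisy diffusive chains driven at their ends, the evidence has pointed the other way. The interacting circuit of Gullans and Huse has only short range entanglement [10], and the dephased XX chain has none in the thermodynamic limit [15].

In this article we treat the noisy Heisenberg chain of Refs. [16, 17], with $n$ states per site and with reservoirs at its ends. Our results, valid for sufficiently close reservoir states, are the following.

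(I) The multi-time correlations of the fluctuation fields converge to those of a quasi-free quantum Markov process (Theorem 4.1). This is the non-commutative form of Sewell's Onsager–Machlup process, and it is derived here without assuming (A)–(C).

(II) The correlations are of long range if and only if the reservoir states differ (Theorem 5.1).

(III) Any two prescribed disjoint macroscopic intervals are entangled, uniformly in the length of the chain, for sufficiently strong coupling and an open set of reservoir states (Theorem 5.2).

To our knowledge, (III) is the first proof of entanglement at macroscopic distance in a diffusive, interacting, boundary driven system. Result (I) extends the quantum central limit theorem [18] to a steady state that is neither explicit nor short range correlated.

Our strategy is as follows. The model is of non-gradient type, its correlation hierarchy does not close, and the relevant local states are nearly pure. We regard its truncated correlations, the $v$-functions of Ref. [19], as a single vector in a Fock space. We then conjugate the generator by the exponential of an explicit two-body corrector, which makes it coercive in a suitably weighted norm. The use of correctors goes back to Varadhan and Quastel [20]. Ours is modelled on the Yangian charge $\sum_{j<k}\mathbf S_j\times\mathbf S_k$ of the Heisenberg chain [21].

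Section 2 specifies the model and Section 3 its hydrodynamics. Section 4 establishes (I), and Section 5 establishes (II) and (III). Section 6 discusses the scope of the results. The technical propositions are proved in three Appendices.

## 2. The Quantum Model

**2.1. The Microscopic Picture.** Let $V$ be the space of complex $n\times n$ matrices, $n\ge2$, and let $V_0$ be its traceless subspace. The chain has sites $j=0,\dots,N$, with $N\ge4$, at macroscopic positions $x_j=j/N$. Each site carries a copy of $\mathbf C^n$. For a bond $b=(j,j+1)$, let $P_b$ be the unitary that interchanges its two sites. Density matrices evolve under the Lindblad generator

$$\mathcal GX=\sum_b\mathcal G_bX+\gamma(\omega_L\otimes{\rm Tr}_0X-X)+\gamma({\rm Tr}_NX\otimes\omega_R-X),\tag{2.1}$$

$$\mathcal G_bX=P_bXP_b-X-i\alpha[P_b,X].\tag{2.2}$$

Here $\alpha\in\mathbf R$ and $\gamma>0$ are independent of $N$, and $\omega_L,\omega_R$ are one-site density matrices, possibly pure. We put

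$$\mu=1+\alpha^2,\qquad\delta=\|\omega_L-\omega_R\|.$$

The bulk term describes the Heisenberg Hamiltonian $\alpha\sum_bP_b$ with white noise added to its couplings. It conserves $\sum_ju_j$ for every $u\in V$. If $\omega_L=\omega_R$, the product state $\omega_L^{\otimes(N+1)}$ is stationary.

**2.2. Two-Site Notation.** We write $u\wedge v=u\otimes v-v\otimes u$, $\pi_bX=P_bXP_b$ and $\nabla_b=1-\pi_b$. We call $X$ symmetric or antisymmetric on $b$ according as $\pi_bX=X$ or $\pi_bX=-X$. Let $R$ denote left multiplication by $1+i\alpha P$ on the bond in question. It commutes with $\pi_b$, and

$$\mathcal G_b=-R\nabla_b,\qquad R^{-1}=\mu^{-1}(1-i\alpha P),\qquad{\rm Tr}_1\big(P(u\otimes v)\big)=uv.\tag{2.3}$$

## 3. The Hydrodynamical Picture

**3.1. The Steady Profile.** The local state $\omega(x)$ and the current $J\in V_0$ will be related by

$$J-i\alpha[\omega,J]=-\mu\,\omega'.\tag{3.1}$$

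For $n=2$ this has the form of Leggett's law of spin diffusion [22]. The value $\mu$ of the diffusion constant at zero polarisation agrees with the perturbative result of Ref. [17].

For constant $J$, the solution with $\omega(0)=\omega_L$ is

$$\omega(x)=e^{-i\alpha xJ/\mu}\,[\omega_L-xJ/\mu]\,e^{i\alpha xJ/\mu},\tag{3.2}$$

and the condition $\omega(1)=\omega_R$ reads

$$J/\mu=\omega_L-e^{i\alpha J/\mu}\omega_Re^{-i\alpha J/\mu}.\tag{3.3}$$

The map $1-i\alpha\,{\rm ad}\,\omega_L$ has a uniformly bounded inverse. Hence, for small $\delta$, the implicit function theorem gives a unique small Hermitian solution $J$ of (3.3). It is $O(\delta)$, depends analytically on $(\omega_L,\omega_R)$, and vanishes only if $\delta=0$. By (3.3), the bracket in (3.2) is a convex combination of two density matrices, so $\omega(x)$ is a density matrix. From now on $\omega$ and $J$ denote this solution.

**3.2. The Linearised Dynamics.** Linearise (3.1) and the conservation law about this solution. The dual of the resulting generator, acting on $V_0$-valued test functions that vanish at $0$ and $1$, is

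$$\mathcal L^\star f=\mu g'+i\alpha[J,g],\qquad g:=\Lambda f',\qquad\Lambda:=(1+i\alpha\,{\rm ad}\,\omega)^{-1}.\tag{3.4}$$

For the Hilbert–Schmidt inner product, ${\rm ad}\,\omega$ is self-adjoint and of norm at most one, so that ${\rm Re}\,\mu\Lambda\ge1$. For small $\delta$, the real part of the form of $-\mathcal L^\star$ on $H^1_0$ therefore dominates $\frac12\|f'\|_2^2$. Thus $\mathcal L^\star$ generates an analytic semigroup $T_t^\star$ on $L^2([0,1];V_0)$, compact for $t>0$, with

$$\|T^\star_tf\|_2\le e^{-t}\|f\|_2,\qquad\int_0^\infty\|(T_t^\star f)'\|_2^2\,dt\le\|f\|_2^2.\tag{3.5}$$

Our test function space is $\mathcal S=\bigcap_k{\rm Dom}(\mathcal L^\star)^k$, which contains $C_c^\infty(0,1)$. We give it the norm $\|(\mathcal L^\star)^2f\|_2$. This norm dominates a multiple of the $C^3$ norm, and it decays like $e^{-t}$ under $T^\star_t$.

**3.3. The Two-Point Function.** For $u,v\in V$ we write $\omega(u)={\rm Tr}\,\omega u$, and likewise $\omega'(u)$ and $J(u)$. A bar always denotes centring, $\bar u=u-\omega(u)1$. We define

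$$(u,v)_\omega={\rm Tr}(\omega\bar u\bar v),\qquad\beta(u,v)={\rm Tr}(\omega\bar uJ\bar v)-{\rm Tr}(J\bar u\omega\bar v),$$

and note that $\beta$ is antisymmetric. With $g_i=\Lambda f_i'$, we introduce the bilinear forms

$$\langle f_1,f_2\rangle=\int_0^1(f_1,f_2)_\omega\,dx,\qquad\Gamma(f_1,f_2)=2\mu\langle g_1,g_2\rangle,\tag{3.6}$$

$$Q(f_1,f_2)=\int_0^1\big\{J(f_1)\omega'(f_2)+J(f_2)\omega'(f_1)+i\alpha\beta(f_1,g_2)+i\alpha\beta(f_2,g_1)\big\}dx,\tag{3.7}$$

$$W_S(f_1,f_2)=\int_0^\infty\Gamma(T^\star_tf_1,T^\star_tf_2)\,dt,\qquad B(f_1,f_2)=\int_0^\infty Q(T^\star_tf_1,T^\star_tf_2)\,dt.\tag{3.8}$$

The forms $Q$ and $B$ are symmetric. The following proposition is proved in Appendix A.

**Proposition 3.1.** *On $\mathcal S$,*

$$\Gamma(f_1,f_2)+\langle\mathcal L^\star f_1,f_2\rangle+\langle f_1,\mathcal L^\star f_2\rangle=Q(f_1,f_2),\tag{3.9}$$

*and consequently $W_S(f_1,f_2)=\langle f_1,f_2\rangle+B(f_1,f_2)$.*

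## 4. The Quantum Onsager–Machlup Process

**4.1. The Limit Theorem.** Put $s=N^{-1/2}$ and $\omega_j=\omega(x_j)$. Let $\bar f_j$ be the matrix $f(x_j)-\omega_j(f(x_j))1$, acting at site $j$. The fluctuation field is

$$\xi^{(N)}(f)=s\sum_j\bar f_j.$$

Take $f_1,\dots,f_r\in\mathcal S$ and $t_1\le\dots\le t_r$. Let each $L_i$ be either right or left multiplication by $\xi^{(N)}(f_i)$. For a stationary state $\rho_N$, the multi-time correlation functions of the semigroup, in the sense of Ref. [23], are

$$W^{(N)}={\rm Tr}\big[L_re^{(t_r-t_{r-1})N^2\mathcal G}L_{r-1}\cdots L_2e^{(t_2-t_1)N^2\mathcal G}L_1\rho_N\big].$$

For $i<k$, put $W_{ik}=W_S(f_i,T^\star_{t_k-t_i}f_k)$ if $L_i$ is a right multiplication. If it is a left multiplication, put $W_{ik}=W_S(T^\star_{t_k-t_i}f_k,f_i)$.

**Theorem 4.1.** *For every $n$, $\alpha$ and $\gamma$ there is $\delta_0>0$ such that the following statements hold whenever $\delta\le\delta_0$.*

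*(1) The chain has a unique stationary state $\rho_N$.*

*(2) The current $J_N$, defined as the reduction of $\mathcal G_b\rho_N$ to the right hand site of $b$, satisfies $NJ_N=J+O(N^{-1/3})$.*

*(3) For all $r$, $f_i$, $t_i$ and $L_i$,*

$$W^{(N)}=\sum_{\text{pairings of }\{1,\dots,r\}}\ \prod_{\text{pairs }i<k}W_{ik}+O(N^{-1/3}),\tag{4.1}$$

*the sum being zero for odd $r$.*

**Comments.** (1) By Prop. 3.1, $W_S(f,h)-W_S(h,f)=\int\omega([f,h])dx$. The limit fields therefore obey canonical commutation relations, and the classicality condition of [1, Prop. 3.3] fails unless $\omega\equiv1/n$.

(2) The limit (4.1) consists of the correlation functions of the quasi-free semigroup

$$e^{i\xi(f)}\mapsto e^{i\xi(T_t^\star f)}\exp\Big(-\tfrac12\int_0^t\Gamma(T^\star_uf,T^\star_uf)\,du\Big),\qquad f=f^\dagger.$$

Formally, $d\xi=\mathcal L\xi\,dt+dw$, where $w$ is a quantum noise, white in space and time, with covariance $\Gamma$. These properties are the counterparts of (A) and (C). The term $\langle f_1,f_2\rangle$ in $W_S$ is the counterpart of (B).

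(3) Suppose that $\omega(x)$ has eigenvalues $p_k>0$. In its eigenbasis, (3.1) reads $J_{kl}=-K_{kl}\,[(\log\omega)']_{kl}$, with

$$K_{kl}=\frac{\mu\,(p_k-p_l)}{(\log p_k-\log p_l)\,(1-i\alpha(p_k-p_l))}.$$

Thus $K_{kl}(\alpha)=K_{lk}(-\alpha)$, which is a position dependent Onsager–Casimir relation.

**4.2. The Dressed Generator.** We shall fix small numbers $\varepsilon\le1/8$ and $\eta$, depending only on $n,\alpha,\gamma$. Put $\omega_*=(1-\eta)\omega_L+\eta1/n$, and equip $V$ with the inner product

$$(u|v)={\rm Tr}(u^\dagger\omega_*^{-1/2}v\,\omega_*^{-1/2})$$

and the norm $|u|$. Then $\omega_*$ is a unit vector orthogonal to $V_0$. Since $\omega_*\ge\eta/n$, we have $|\omega_L-\omega_*|^2\le n\eta$.

Give $\mathcal F=V^{\otimes(N+1)}$ the product inner product, with norm $\|\cdot\|$. Both $\pi_b$ and left multiplication by $P_b$ are self-adjoint unitaries on $\mathcal F$, the latter because $P$ commutes with $\omega_*\otimes\omega_*$.

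Let $\nu_j$ be the projection onto $V_0$ in the $j$th factor. Every $\psi\in\mathcal F$ splits into orthogonal components $\psi_S$, indexed by sets of sites, with $\nu_j\psi_S=\psi_S$ for $j\in S$ and $\nu_j\psi_S=0$ otherwise. We call $|S|$ the degree of $\psi_S$, and we identify $\psi_\emptyset$ with ${\rm Tr}\,\psi$.

For $u\in V_0$, let $c_j(u)$ act on the $j$th factor by $v\mapsto({\rm Tr}\,v)u$. Define $c_{jk}$ on $V_0\otimes V_0$ by $c_{jk}(u\otimes v)=c_j(u)c_k(v)$. All these creation operators commute, and any product of two that share a site is zero. We put

$$I_b=c_{j+1}(J)-c_j(J).$$

The corrector is built from the antisymmetric two-site matrices

$$\Xi(x)=-\tfrac12R^{-1}(\omega\wedge J),\qquad\kappa(x)=\Xi(x)-\tfrac12\,\omega\wedge\omega'.\tag{4.2}$$

By (2.3) and (3.1), ${\rm Tr}_1\Xi=\frac12\omega'$. Hence $\kappa\in V_0\otimes V_0$, and both $\kappa$ and $\kappa'$ are $O(\delta)$. For $j<k$, put $\kappa_{jk}=\chi_{jk}\kappa(x_j)$, where

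$$\chi_{jk}=\frac{j}{k-1}\cdot\frac{N-k}{N-1-j}\quad(1\le j<k\le N-1),\qquad\chi_{0k}=\chi_{jN}=0.$$

We extend such kernels to $j>k$ by interchanging the two tensor factors. The dressing operator is

$$E=\exp\Big(\sum_jc_j(\omega_j-\omega_*)+N^{-1}\sum_{j<k}c_{jk}(\kappa_{jk})\Big).\tag{4.3}$$

It is invertible and trace preserving, and it commutes with $I_b$.

The kernel $\chi$ has logarithmically divergent Dirichlet energy at the ends of the chain. We compensate for this by a weight. Let $d_j=1+\min(j,N-j)$, $d(S)=\min_{j\in S}d_j$ and $d(\emptyset)=N$. For $z\in[1,1+\varepsilon]$, put

$$w(S)=z^{|S|}\big(d(S)/N\big)^\varepsilon,\qquad\|\psi\|_w^2=\sum_Sw(S)^2\|\psi_S\|^2.$$

Thus $\|\psi\|\le N^\varepsilon\|\psi\|_w$. Finally, define

$$\mathcal E(\psi)=\sum_b\|\nabla_b\psi\|_w^2+\|\nu_0\psi\|_w^2+\|\nu_N\psi\|_w^2,\qquad\mathcal A(\psi)^2=\mathcal E(\psi)+N^{-2}|\psi_\emptyset|^2.$$

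The following a priori estimates are proved in Appendix B.

**Proposition 4.2.** *One can choose $\varepsilon,\eta,\delta_0$ and positive constants $c,C$ so that, for $\delta\le\delta_0$ and all $N$, $z$ and $\psi$:*

*(1) $\|\psi\|_w\le CN\mathcal A(\psi)$;*

*(2) ${\rm Re}\,(\psi|E^{-1}\mathcal GE\psi)_w\le-c\,\mathcal E(\psi)+CN^{-2}|\psi_\emptyset|^2$;*

*(3) $\sum_b\|E^{-1}(\mathcal G_b-N^{-1}I_b)E\psi\|_w^2\le C\mathcal A(\psi)^2$.*

*(4) Let $L$ be left or right multiplication by $\xi^{(N)}(h)$, and let $w'$ be the weight with parameter $z'<z$. Then $\|E^{-1}LE\psi\|_{w'}\le C'\|\psi\|_w$, with $C'$ independent of $N$ and $\psi$.*

**4.3. The Generating Functional.** Put $F_j=1+s\bar f_j$ and $F=\prod_jF_j$. We write $F^I$ for the same product with the sites in $I$ omitted. For $X\in\mathcal F$, define

$$\Phi_X(f)={\rm Tr}(FX).$$

Its derivative in the direction $h$ is $\partial_h\Phi_X={\rm Tr}\big((\partial_hF)X\big)$, where $\partial_hF=s\sum_j\bar h_jF^{\{j\}}$. The next proposition is proved in Appendix C.

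**Proposition 4.3.** *There are operators $\mathcal O(f)$ such that the following estimates hold for $X=E\psi$, uniformly for $f$ in bounded subsets of $\mathcal S$.*

*(1) $\Phi_X(f)=O(\|\psi\|)$ and ${\rm Tr}(\mathcal O(f)X)=\Phi_X(f)+O(s\|\psi\|)$. Along a curve $f_u$ whose velocity $\dot f$ is bounded in $C^1$, ${\rm Tr}(\partial_u\mathcal O(f_u)X)=\partial_{\dot f}\Phi_X+O(s\|\psi\|)$.*

*(2) If $X'=\xi^{(N)}(h)X$, then $\Phi_{X'}(f)=\partial_h\Phi_X(f)+\langle f,h\rangle\Phi_X(f)+O(s\|\psi\|)$. For $X'=X\xi^{(N)}(h)$ the same holds with $\langle h,f\rangle$ in place of $\langle f,h\rangle$.*

*(3) With $M=N^{1+\varepsilon}\mathcal A(\psi)$,*

$$N^2\,{\rm Tr}(\mathcal O(f)\mathcal GX)=\partial_{\mathcal L^\star f}\Phi_X(f)+\tfrac12Q(f,f)\Phi_X(f)+O\big(sM\sqrt{\log N}\big).$$

**4.4. Proof of Theorem 4.1.** A stationary state exists because the system is finite. If $E\psi$ is stationary, Prop. 4.2(1) and (2) give

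$$\|\psi\|_w+N\mathcal A(\psi)\le C|\psi_\emptyset|.\tag{4.4}$$

Applied to the difference of two stationary states, this proves (1).

By stationarity, $J_N$ does not depend on $b$. Further, $J_N-J/N$ is the one-site reduction of $(\mathcal G_b-N^{-1}I_b)\rho_N$. Hence Prop. 4.2(3), Eq. (4.4) and Lemma C.1 with $f=0$ give $N|J_N-J/N|^2\le CN^{2\varepsilon-2}$. This proves (2).

For (3), let $X(u)=e^{uN^2\mathcal G}X=E\psi(u)$. The trace $\psi_\emptyset$ is conserved. Prop. 4.2(1) and (2) and Gronwall's inequality therefore give

$$\sup_u\|\psi(u)\|_w\le C\|\psi(0)\|_w,\qquad\int_0^tN^2\mathcal A(\psi(u))^2du\le C(1+t)\|\psi(0)\|_w^2.\tag{4.5}$$

Put $f_u=T^\star_{t-u}f$ and $y(u)={\rm Tr}(\mathcal O(f_u)X(u))$. Since $\dot f_u=-\mathcal L^\star f_u$, Prop. 4.3 yields

$$y'(u)=\tfrac12Q(f_u,f_u)\,y(u)+O\big(sN^{1+\varepsilon}\mathcal A(\psi(u))\sqrt{\log N}\big).$$

The coefficient of $y$ is integrable over $[0,t]$, uniformly in $t$. With $\Phi_0(f):=\exp(\frac12B(f,f))$, we obtain

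$$\Phi_{X(t)}(f)=\frac{\Phi_0(f)}{\Phi_0(T_t^\star f)}\,\Phi_X(T^\star_tf)+O\big((1+t)N^{\varepsilon-1/2}\sqrt{\log N}\,\|\psi(0)\|_w\big).\tag{4.6}$$

Call a sequence $X_N$ *regular with symbol* $\Psi$ if it has the following two properties:

- $\|E^{-1}X_N\|_w$ is bounded for some $z>1$;
- $\Phi_{X_N}=\Phi_0\Psi+O(N^{-1/3})$, uniformly on bounded subsets of $\mathcal S$.

We make three observations.

(i) The sequence $\rho_N$ is regular with symbol $1$. Indeed, $\Phi_{\rho_N}$ is analytic, equals $1$ at the origin, and is $O(N^\varepsilon)$ on bounded sets. Hence $\Phi_{\rho_N}(T^\star_tf)=1+O(N^\varepsilon e^{-t})$, and it suffices to take $t=\log^2N$ in (4.6).

(ii) By (4.5) and (4.6), the map $e^{tN^2\mathcal G}$ preserves regularity and replaces $\Psi$ by $\Psi\circ T_t^\star$.

(iii) Left multiplication by $\xi^{(N)}(h)$ preserves regularity and replaces $\Psi(f)$ by $\partial_h\Psi(f)+W_S(f,h)\Psi(f)$. Right multiplication does the same with $W_S(h,f)$. This follows from Props. 4.2(4), 4.3(2) and 3.1, the derivatives being controlled by Cauchy's formula.

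Apply (ii) and (iii) successively, starting from (i), and evaluate the final symbol at $f=0$. Each $L_i$ either contributes a linear factor or differentiates a factor contributed earlier. The result is the sum over pairings in (4.1). ∎

## 5. Long Range Correlations and Long Range Entanglement

We assume throughout this section that $\delta\le\delta_0$.

**5.1. The Range of the Correlations.** Following Ref. [1], we say that the correlations are of long range if $W_S(f,h)\ne0$ for some $f,h\in C_c^\infty$ with disjoint supports.

**Theorem 5.1.** *The correlations are of long range if and only if $\omega_L\ne\omega_R$.*

**Proof.** If $J=0$, then $B=0$. Conversely, suppose that $B$ vanishes on all pairs with disjoint supports. By (3.5) and (3.7),

$$|B(f,h)|\le C\big(\tau(f)\|h\|_2+\|f\|_2\,\tau(h)\big),\qquad\tau(f)^2:=\int_0^\infty\|T_t^\star f\|_2^2\,dt.$$

Thus $B$ is bounded on $L^2$. Our supposition gives $B(\phi f,h)=B(f,\phi h)$ for scalar step functions $\phi$, and hence for continuous ones. So $B(f,h)=B(e^{ikx}f,e^{-ikx}h)$. The right side tends to zero as $k\to\infty$, since compactness of $T_t^\star$ gives $\tau(e^{ikx}f)\to0$. Therefore $B=0$, and then $Q(f,h)=-B(\mathcal L^\star f,h)-B(f,\mathcal L^\star h)=0$.

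If $\alpha=0$, then $Q(\phi J,\phi J)=-2({\rm Tr}J^2)^2\int\phi^2$, so that $J=0$.

If $\alpha\neq0$, the term linear in $k$ in $Q(e^{ikx}f,e^{-ikx}h)$ must vanish. Hence $\beta(u,\Lambda v)+\beta(\Lambda u,v)=0$ for all $u,v\in V_0$ and all $x$. In an eigenbasis of $\omega(x)$, take $u=|k\rangle\langle l|$ and $v=|l\rangle\langle k|$ with $k\neq l$. This gives $p_kJ_{ll}=p_lJ_{kk}$, and summation over $l$ gives $J_{kk}=0$. Thus ${\rm Tr}(\omega(x)J)=0$ for all $x$. By (3.1), the derivative of this function is $-\mu^{-1}{\rm Tr}J^2$, so again $J=0$. ∎

**5.2. Entanglement.** Let $\Delta_1,\Delta_2$ be disjoint open subintervals of $(0,1)$, with $\Delta_1$ on the left. We use the same symbols for the sets of sites whose positions lie in them. Let $|0\rangle,|1\rangle$ be orthonormal vectors in $\mathbf C^n$, and let $\omega_\theta$ be the projection onto $\cos\theta|0\rangle+\sin\theta|1\rangle$.

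**Theorem 5.2.** *Suppose that*

$$16\,(1+\alpha^2)^2\int_{\Delta_1}x^2dx\int_{\Delta_2}(1-y)^2dy>1.\tag{5.1}$$

*Then, for every sufficiently small $\theta>0$, the pair $(\omega_{\theta=0},\omega_\theta)$ has a neighbourhood with the following property. For each $(\omega_L,\omega_R)$ in it, there is $c>0$ such that, for all large $N$, local operations on $\Delta_1$ and $\Delta_2$ extract from $\rho_N$ a two-qubit state whose partial transpose has an eigenvalue below $-c$.*

*In particular, the reduction of $\rho_N$ to $\Delta_1\cup\Delta_2$ is entangled and distillable, and its negativity is at least $c$.*

**Comments.** (1) For the two halves of the chain, (5.1) reads $|\alpha|>\sqrt5$. For the two outer thirds, it holds when $|\alpha|\ge4.4$. Given any finite family of disjoint intervals, one choice of $\alpha$ and $\theta$ entangles every pair.

(2) The neighbourhood contains pairs of full rank states, so the reservoirs need not be pure.

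(3) Both the current and the Hamiltonian are needed. If $\omega_L=\omega_R$, then $\rho_N$ is a product state. If $\alpha=0$, the dynamics consists of random interchanges and resets, so $\rho_N$ is fully separable.

(4) The twist creates pairs of spin waves, with an amplitude that is independent of $\alpha$ to leading order. Their incoherent population is reduced by the factor $1/(1+\alpha^2)$. The proof compares these two effects.

**Proof of Theorem 5.2.** Put $\sigma=|0\rangle\langle1|$, and first take $(\omega_L,\omega_R)=(\omega_{\theta=0},\omega_\theta)$. All the matrices involved then lie in one $2\times2$ block, so in computing $W_S$ we may assume $n=2$.

*Step 1: expansion of the coefficients.* By (3.1) and (3.3),

$$J=-\theta\big((1+i\alpha)\sigma+(1-i\alpha)\sigma^\dagger\big)+O(\theta^2),\qquad\omega'=\theta(\sigma+\sigma^\dagger)+O(\theta^2).$$

The bracket in (3.2) is a mixture, with weights $1-x$ and $x$, of two pure states whose difference is $J/\mu$. Hence $\det\omega(x)=-x(1-x)\det(J/\mu)$. The smaller eigenvalue $p(x)$ of $\omega(x)$ therefore satisfies

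$$\theta^{-2}p\to p_2:=x(1-x)/\mu\quad\text{in }C^1\text{ as }\theta\to0.$$

In the eigenbasis $e_0,e_1$ of $\omega(x)$ we have $\omega=|e_0\rangle\langle e_0|+O(\theta^2)$ and, by (3.1), $J_{11}=-\mu p'$. In that basis, therefore,

$$\beta(u,v)=-\mu p'\,(u_{01}v_{10}-v_{01}u_{10})+O(\theta^3).$$

It follows that $\theta^{-2}Q$ converges in norm, as a form on $H^1_0$, to a form $Q_2$. With a star denoting complex conjugation,

$$Q_2(\phi_1\sigma,\phi_2\sigma)=-2(1-i\alpha)\int\phi_1\phi_2,$$

$$Q_2(\phi^*\sigma^\dagger,\phi\sigma)=\int\Big\{-2|\phi|^2+2p_2'\,{\rm Re}\big((\alpha^2+i\alpha)\phi^*\phi'\big)\Big\}.$$

Also $\theta^{-2}\langle\phi^*\sigma^\dagger,\phi\sigma\rangle\to\int p_2|\phi|^2$, because $(\sigma^\dagger,\sigma)_\omega=\det\omega+O(\theta^4)$.

*Step 2: the two-point functions.* By the energy estimate for the difference of two solutions, $T^\star_\cdot f\in L^2(\mathbf R_+;H^1_0)$ depends continuously on $(\omega_L,\omega_R)$. At $\theta=0$, we have $T^\star_t(\phi\sigma)=\phi_t\sigma$, where $\partial_t\phi_t=(1-i\alpha)\phi_t''$ with Dirichlet conditions. Further, $T_t^\star$ commutes with taking adjoints.

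Let $\phi_i\in C_c^\infty(\Delta_i)$. The Dirichlet Green function of $-d^2/dx^2$ is $x(1-y)$ for $x<y$. An expansion in sines therefore gives

$$\theta^{-2}W_S(\phi_1\sigma,\phi_2\sigma)\to-\int x\,\phi_1(x)dx\int(1-y)\,\phi_2(y)dy.\tag{5.2}$$

Next, integration by parts and the relation $\mu p_2''=-2$ give

$$Q_2(\phi_t^*\sigma^\dagger,\phi_t\sigma)-\frac d{dt}\int p_2|\phi_t|^2=2\int p_2|\phi_t'|^2-2\int|\phi_t|^2+\mu\int p_2'\,(|\phi_t|^2)'=2\int p_2|\phi_t'|^2.$$

Since $p_2\le1/(4\mu)$ and $\frac d{dt}\|\phi_t\|_2^2=-2\|\phi_t'\|_2^2$, we conclude that

$$\theta^{-2}W_S(\phi^*\sigma^\dagger,\phi\sigma)\to2\int_0^\infty\!dt\int p_2|\phi_t'|^2\le\frac{\|\phi\|_2^2}{4\mu}.\tag{5.3}$$

Choose $\phi_1$ close to $x$ in $L^2(\Delta_1)$ and $\phi_2$ close to $1-y$ in $L^2(\Delta_2)$. Put $a_i=\xi^{(N)}(\phi_i\sigma)$. By (5.1)–(5.3) and Theorem 4.1, for small $\theta>0$,

$$\lim_N|\rho_N(a_1a_2)|^2>\lim_N\rho_N(a_1^\dagger a_1)\,\rho_N(a_2^\dagger a_2).\tag{5.4}$$

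Since $W_S$ is continuous in $(\omega_L,\omega_R)$, this strict inequality persists in a neighbourhood. It violates the separability criterion of Hillery and Zubairy [24].

*Step 3: extraction of two qubits.* We use weakly coupled probes, as in Ref. [25]. Attach to each $\Delta_i$ a qubit in the state $|0\rangle$, with lowering operator $\sigma_i$. Apply the product of local unitaries $e^{\lambda K}$, where

$$K=\sum_{i=1,2}(a_i\otimes\sigma_i^\dagger-a_i^\dagger\otimes\sigma_i).$$

Let $\Omega$ be a purification of $\rho_N$. By Theorem 4.1, $\|K^3(\Omega\otimes|00\rangle)\|$ is bounded in $N$. By Taylor's formula, the components of the final vector along $|00\rangle,|10\rangle,|01\rangle,|11\rangle$ are, uniformly in $N$,

$$\Omega+O(\lambda^2),\quad\lambda a_1\Omega+O(\lambda^3),\quad\lambda a_2\Omega+O(\lambda^3),\quad\lambda^2a_1a_2\Omega+O(\lambda^3).$$

The partial transpose of the two-qubit state thus has the principal submatrix

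$$\lambda^2\begin{pmatrix}\rho_N(a_1^\dagger a_1)&\rho_N(a_1a_2)\\ \rho_N(a_1a_2)^*&\rho_N(a_2^\dagger a_2)\end{pmatrix}+O(\lambda^3).$$

For a small fixed $\lambda$, (5.4) shows that this has an eigenvalue below some $-c<0$ for all large $N$. The last assertion of the theorem follows, since every entangled two-qubit state is distillable [26] and local operations do not increase negativity [27]. ∎

## 6. Concluding Remarks

For the noisy Heisenberg chain, the macrostatistical picture of Ref. [1] follows from the microscopic dynamics, with one essential change. Because the conserved quantities do not commute, the limit process is a quantum one, and its long range correlations can carry entanglement.

Three restrictions should be kept in view.

(a) The noise and the reservoirs are Markovian. We do not derive diffusion from a conservative dynamics.

(b) The system is one dimensional, which is what makes the corrector explicit.

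(c) The bias is small, although it is independent of $N$. Accordingly, the entanglement that we exhibit is small, although it does not decay with $N$.

The macroscopic formulae (3.2)–(3.8) make sense about any linearly stable solution of (3.3). It would be of interest to prove them at large bias, and to determine how much entanglement they then yield.

## Appendix A: Proof of Proposition 3.1

Since $\omega(g_i)=\omega(f_i')$, we have $\overline{f_i'}=\bar g_i+i\alpha[\omega,\bar g_i]$. Integration by parts and (3.1) give

$$\mu\langle g_1',f_2\rangle=-\mu\langle g_1,f_2'\rangle+\int{\rm Tr}\big((J-i\alpha[\omega,J])\,\bar g_1\bar f_2\big).$$

We add $i\alpha\int{\rm Tr}(\omega[J,\bar g_1]\bar f_2)$ and use cyclicity of the trace. This gives the first of the following formulae, and the second is obtained in the same way.

$$\langle\mathcal L^\star f_1,f_2\rangle=-\mu\langle g_1,f_2'\rangle+\int\big\{{\rm Tr}(J\,\overline{f_1'}\,\bar f_2)+i\alpha\beta(f_2,g_1)\big\},$$

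$$\langle f_1,\mathcal L^\star f_2\rangle=-\mu\langle f_1',g_2\rangle+\int\big\{{\rm Tr}(J\bar f_1\,\overline{f_2'})+i\alpha\beta(f_1,g_2)\big\}.$$

Now $\langle g_1,f_2'\rangle+\langle f_1',g_2\rangle=2\langle g_1,g_2\rangle$, because ${\rm Tr}(\omega[\omega,\bar g_1\bar g_2])=0$. Further, $\overline{f'}=(\bar f)'+\omega'(f)1$. The two traces above therefore add up to the derivative of ${\rm Tr}(J\bar f_1\bar f_2)$, which integrates to zero, plus $\omega'(f_1)J(f_2)+J(f_1)\omega'(f_2)$.

This proves (3.9). To obtain the last assertion, replace $f_i$ by $T^\star_tf_i$ in (3.9) and integrate over $t$. ∎

## Appendix B: Proof of Proposition 4.2

Throughout, $b=(j,j+1)$ and $d_b=d_j$. We put

$$\Pi_b=(1-\nu_j)(1-\nu_{j+1}),\qquad\mathcal N(S)=|S|,\qquad H(S)=\sum_{k\in S}N^2/d_k^2\ge\mathcal N(S).$$

Functions of $S$ act on $\mathcal F$ by multiplication. Vectors antisymmetric on $b$ are annihilated by $\Pi_b$.

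Constants $C_0$ depend only on $\alpha$. Constants $C$ may also depend on $n,\gamma,\varepsilon,\eta$. We choose $\varepsilon$ and $\eta$ first, and $\delta_0$ afterwards.

**B.1. Hardy Inequalities.** Let $\mathcal D$ be the form $\mathcal E$ with $w$ replaced by $1$. Since $\nu_{j+1}=\pi_b\nu_j\pi_b$, the numbers $\|\nu_j\varphi\|$ and $\|\nu_{j+1}\varphi\|$ differ by at most $\|\nabla_b\varphi\|$. We apply Hardy's inequality

$$\sum_{j\ge0}\frac{a_j^2}{(j+1)^2}\le4\Big(a_0^2+\sum_j(a_{j+1}-a_j)^2\Big)$$

from each end of the chain, and obtain $N^{-2}\|H^{1/2}\varphi\|^2\le8\mathcal D(\varphi)$.

The same observation, applied to $\nu_k\varphi$, gives

$$\|\nu_{k-1}\nu_k\varphi\|^2\le N\Big(\|\nu_k\nu_0\varphi\|^2+\sum_{j<k-1}\|\nu_k\nabla_b\varphi\|^2\Big).$$

Summing over $k$, we find that for $\varphi$ of degree $l$,

$$\sum_b\|\nu_j\nu_{j+1}\varphi\|^2\le Nl\,\mathcal D(\varphi).\tag{B.1}$$

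Interchanging the sites of $b$ changes $w(S)$ by a relative amount at most $C_0\varepsilon/d_b$, and not at all if $S\cap b=\emptyset$. Hence $\mathcal D(w\psi)\le2\mathcal E(\psi)+C_0\varepsilon^2N^{-2}\|H^{1/2}\psi\|_w^2$. For small $\varepsilon$, it follows that

$$\mathcal D(w\psi)+N^{-2}\|H^{1/2}\psi\|_w^2+\sum_bd_b^{-2}\|(1-\Pi_b)\psi\|_w^2\le C_0\mathcal E(\psi).\tag{B.2}$$

Thus $\|(1+H)^{1/2}\psi\|_w\le C_0N\mathcal A(\psi)$, which proves part (1).

If $Y$ is antisymmetric on $b$, then $(w^2\psi|Y)=\frac12(\nabla_bw^2\psi|Y)$. Therefore

$$\big|(\psi|Y)_w-\tfrac12(\nabla_b\psi|Y)_w\big|\le C_0\varepsilon\,d_b^{-1}\|(1-\Pi_b)\psi\|_w\|Y\|_w.\tag{B.3}$$

**B.2. The Conjugated Generator.** Define

$$U_b=\prod_{i\in b}\big(1+c_i(\omega_j-\omega_*)\big),\qquad U_b'=\prod_{i\in b}\Big(1+N^{-1}\sum_{k\notin b}c_{ik}(\kappa_{jk})\Big),$$

and $\zeta_b=\zeta_b^0+\zeta_b^1$, where

$$\zeta_b^0=c_{j+1}(\omega_{j+1}-\omega_j)+N^{-1}c_{j,j+1}(\kappa_{j,j+1}),\qquad\zeta_b^1=N^{-1}\sum_{k\notin b}c_{j+1,k}(\kappa_{j+1,k}-\kappa_{jk}).$$

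Then $E$ is the product of $U_bU_b'(1+\zeta_b)$ and a factor acting outside $b$. Both $U_b$ and $U'_b$ commute with $\pi_b$, and $\zeta_b^2=0$. Hence

$$E^{-1}\mathcal G_bE=-(1-\zeta_b)\tilde R_b\nabla_b(1+\zeta_b),\qquad\tilde R_b:=(U_bU_b')^{-1}R\,U_bU_b'.\tag{B.4}$$

The left reservoir term of $\mathcal G$ is $-\gamma(\nu_0-c_0(\omega_L-\omega_*))$. Since $\kappa_{0k}=0$, its conjugate is exactly $-\gamma\nu_0$. Likewise, the right reservoir contributes $-\gamma\nu_N$.

Adding a site to $S$ multiplies $w$ by at most $2$. So $\|c_j(u)\|_w\le2|u|$, and $(U_bU_b')^{\pm1}$ differs from $1$ by at most $C_0\sqrt{n\eta}+C\delta$ in operator norm. Also, the Schwarz inequality applied to each component gives

$$\|(U_b'-1)\psi\|_w\le C\delta s\,\|(1+\mathcal N)^{1/2}\psi\|_w.\tag{B.5}$$

On the sets $S$ that meet $b$, the weight $w$ agrees, up to a factor $1+O(\varepsilon)$, with a function of $S\setminus b$. That function commutes with $R$. In the unweighted norm, ${\rm Re}(Y|RY)=\|Y\|^2$ and $\|R\|=\sqrt\mu$. Thus, for small $\varepsilon,\eta,\delta$ and antisymmetric $Y$,

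$$\operatorname{Re}(Y|\tilde R_bY)_w\ge\tfrac12\|Y\|_w^2,\qquad\|\tilde R_bY\|_w\le C_0\|Y\|_w.\tag{B.6}$$

**B.3. Bounds on $\zeta_b$.** Put $m_{jk}=1+\min\{\max(j,k),\,N-\min(j,k)\}$. Then $d_j,d_k\le m_{jk}\le N+1$, and at most $Cm$ pairs have $m_{jk}=m$. From the formula for $\chi$,

$$|\chi_{j+1,k}-\chi_{jk}|\le C/m_{jk}\qquad(k\notin b).\tag{B.7}$$

Hence $|\kappa_{j+1,k}-\kappa_{jk}|\le C\delta/m_{jk}$, and so $\|\zeta_b^0\|_w\le C\delta/N$ and $\|\zeta_b\|_w\le C\delta/d_b$. We claim also that

$$\sum_b\|\zeta_b^1\psi\|_w^2\le C\delta^2N^{-2}\|(1+H)^{1/2}\psi\|_w^2\le C\delta^2\mathcal A(\psi)^2.\tag{B.8}$$

Indeed, $(\zeta_b^1\psi)_S$ is a sum over $k\in S\setminus b$ of terms created from $\psi_T$, where $T=S\setminus\{j+1,k\}$. The Schwarz inequality with weights $N^2/d_k^2$ gives

$$\|(\zeta^1_b\psi)_S\|^2\le C\delta^2N^{-2}\sum_km_{jk}^{-2}\big(1+H(T)\,d_k^2/N^2\big)\|\psi_T\|^2.$$

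Moreover,

$$w(S)^2\le Cw(T)^2\min\big\{1,\ (m_{jk}/N)^{2\varepsilon}(1+H(T))^\varepsilon\big\}.$$

The claim follows, since $\sum_{j,k}m_{jk}^{-2}(m_{jk}/N)^{2\varepsilon}\le C$ and $\sum_{j,k}d_k^2/(m_{jk}N)^2\le C$.

**B.4. Cancellation of the Source.** Define $r_b$ by

$$\tilde R_b\nabla_b\zeta_b\psi=-N^{-1}I_b(1-\tfrac12\nabla_b)\psi+r_b.$$

Since $I_b$ anticommutes with $\pi_b$, the vector $r_b$ is antisymmetric. We show that

$$\sum_b\|r_b\|_w^2\le C\delta^2\mathcal A(\psi)^2.\tag{B.9}$$

The contribution of $\zeta_b^1$ is covered by (B.8). The remaining contribution of $(1-\Pi_b)\psi$ is at most $C\delta N^{-1}\|(1-\Pi_b)\psi\|_w$, which is covered by (B.2). The two end bonds contribute at most $C\delta N^{-1}\|\psi\|_w$ each.

There remains the action of $\tilde R_b\nabla_b\zeta_b^0$ on $\Pi_b\psi$ for an interior bond. Here we may replace $\tilde R_b$ by $U_b^{-1}RU_b$. By (B.5), the error is at most $C\delta N^{-3/2}\|(1+\mathcal N)^{1/2}\psi\|_w$, and the sum of its squares obeys (B.9). Since $\chi_{j,j+1}=1$, Eq. (4.2) gives

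$$U_b\nabla_b\zeta_b^0(\omega_*\otimes\omega_*)=N^{-1}(\omega\wedge\omega'+2\kappa)(x_j)+O(\delta N^{-2})=-N^{-1}R^{-1}(\omega_j\wedge J)+O(\delta N^{-2}).$$

The operator $U_b^{-1}R$ maps the leading term to $-N^{-1}\omega_*\wedge J=-N^{-1}I_b(\omega_*\otimes\omega_*)$. This proves (B.9).

**B.5. Proof of Parts (2) and (3).** By (B.4) and the definition of $r_b$,

$$E^{-1}\mathcal G_bE\psi=N^{-1}I_b\psi-\tilde R_b\nabla_b\psi-r_b+y_b-N^{-1}\zeta_bI_b\psi,\tag{B.10}$$

where

$$y_b=\zeta_b(\tilde R_b\nabla_b\psi+r_b)-(2N)^{-1}(1-\zeta_b)I_b\nabla_b\psi.$$

We have $\Pi_by_b=0$ and $\|y_b\|_w\le C\delta d_b^{-1}(\|\nabla_b\psi\|_w+\|r_b\|_w)$. Part (3) follows from (B.6), (B.9), (B.10) and the bound $\sum_bd_b^{-2}\le C$.

For part (2), we pair (B.10) with $\psi$ and sum over $b$. The five terms contribute as follows.

(i) The first telescopes, since $\sum_bI_b=c_N(J)-c_0(J)$. It contributes at most $C\delta N^{-1}(\|\nu_0\psi\|_w+\|\nu_N\psi\|_w)\|\psi\|_w\le C\delta\mathcal A^2$.

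(ii) By (B.2), (B.3) and (B.6), the real part of the second is at most $-\frac14\sum_b\|\nabla_b\psi\|_w^2+C_0\varepsilon\mathcal E$.

(iii) By (B.2), (B.3) and (B.9), the third and fourth contribute at most $C\delta\mathcal A^2$.

(iv) In the fifth, $\zeta_bI_b=-c_j(J)\big(\zeta_b^1+c_{j+1}(\omega_{j+1}-\omega_j)\big)$. The part containing $\zeta^1_b$ contributes at most $C\delta N^{-1}\sum_b\|\nu_j\psi\|_w\|\zeta_b^1\psi\|_w\le C\delta^2\mathcal A^2$. For the other part, let $\psi^{(l)}$ be the component of degree $l$. By (B.1) and (B.2), the contribution is at most

$$\frac{C\delta^2}{N^2}\sum_{l,b}\|\nu_j\nu_{j+1}w\psi^{(l+2)}\|\,\|w\psi^{(l)}\|\le\frac{C\delta^2}N\sum_l\mathcal D(w\psi^{(l+2)})^{1/2}(l+2)^{1/2}\|w\psi^{(l)}\|\le C\delta^2\mathcal A^2.$$

Adding the reservoir terms, we obtain

$${\rm Re}(\psi|E^{-1}\mathcal GE\psi)_w\le-\big(\min(\tfrac14,\gamma)-C_0\varepsilon\big)\mathcal E+C\delta\mathcal A^2.$$

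Part (2) follows on taking $\varepsilon$, and then $\delta_0$, small.

**B.6. Proof of Part (4).** With $K_j=N^{-1}\sum_{k\ne j}c_{jk}(\kappa_{jk})$, we have

$$E^{-1}LE=s\sum_j(1-K_j)\,\ell_j\,(1+K_j).$$

Here $\ell_j$ is a uniformly bounded one-site map, and $(1-\nu_j)\ell_j(1-\nu_j)=0$ because $\omega_j(\bar h_j)=0$.

Removing $j$ from $S$ multiplies $w$ by at most $(N/d_j)^\varepsilon$, and $\sum_j(N/d_j)^{2\varepsilon}\le CN$. As in (B.5), $\|K_j\psi\|_w\le Cs\|(1+\mathcal N)^{1/2}\psi\|_w$. The terms containing $K_j$ are therefore bounded in total by $C\|(1+\mathcal N)^{1/2}\psi\|_w$.

By the Schwarz inequality, the same bound holds for the parts of $s\sum_j\ell_j$ that raise or lower the degree. The remaining part is bounded by $C\|\mathcal N\psi\|_w$. These estimates hold equally for $w'$, and $(1+\mathcal N)(z'/z)^{\mathcal N}$ is bounded. ∎

## Appendix C: Proof of Proposition 4.3

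We call an operator *centred at* $j$ if its partial expectation in $\omega_j$ vanishes. For coefficients, $|\cdot|$ denotes the Hilbert–Schmidt norm. We write $A=O_*(a)$ if $|{\rm Tr}(AE\psi)|\le Ca\|\psi\|$ for all $\psi$.

**Lemma C.1.** *Fix $m$. For each $S$ with $|S|\le m$, let $I(S)\supset S$, and let $A_S$ act on $S$ and be centred at every site of $S$. Then, uniformly for bounded $\|f\|_\infty$,*

$$A:=\sum_SA_SF^{I(S)}=O_*\Big(\big(\textstyle\sum_S|A_S|^2\big)^{1/2}\Big).$$

**Proof.** We may assume that all the sets $S$ have $m$ elements. Expand $A=\sum_TA'_T$ into operators centred on sets $T$. Then $|A_T'|\le\sum_{S\subset T}|A_S|(Cs)^{|T|-m}$. By the Schwarz inequality,

$$\sum_{|T|=l}|A'_T|^2\le\frac{C^l}{(l-m)!}\sum_S|A_S|^2.$$

Write $E=Ue^K$, where $K$ is the two-body term in (4.3). The operator $U$ replaces $\omega_*$ by $\omega_j$ at each site and fixes $V_0$. So the trace of $A'_T$ against $E\psi$ involves only $(e^K\psi)_T$, and it is at most $C^{|T|}|A_T'|\,\|(e^K\psi)_T\|$.

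The Schwarz inequality bounds $K$, as a map into degree $l$, by $Cl$. Hence the component of $e^K\psi$ of degree $l$ has norm at most $e^{Cl}\|\psi\|$. The resulting series $\sum_lC^l/\sqrt{(l-m)!}$ converges. ∎

We shall often use the following consequences. For bounded scalars $z_j$, bounded centred one-site operators $u_j$ and bounded two-site operators $Z_b$,

$$\sum_jz_j(F^{\{j\}}-F),\quad\sum_bz_j(F^b-F),\quad\sum_bu_j(F^b-F^{\{j\}})\quad\text{are all }O_*(1),\tag{C.1}$$

$$\sum_bZ_bF^b=\Big(\sum_b{\rm Tr}\big(Z_b\,\omega_j\otimes\omega_{j+1}\big)\Big)F+O_*(N^{1/2}).\tag{C.2}$$

**C.1. The Corrected Observable; Parts (1) and (2).** With $g=\Lambda f'$, put

$$G(x)=\tfrac12\big[(1+i\alpha P)(1\wedge g)-1\wedge f'\big].$$

This is antisymmetric. By (2.3), for any $Y\in V$,

$$2\,{\rm Tr}_1\big((Y\otimes1)G\big)=({\rm Tr}\,Y)(g-f')-{\rm Tr}\big(Y(g-f')\big)1+i\alpha[Y,g].\tag{C.3}$$

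Taking $Y=\omega(x)$ shows that $G(x)$ is centred in both factors.

For $j<k$, let $G_{jk}$ be $\chi_{jk}G(x_j)$ acting at the sites $j,k$, with its second factor recentred at $\omega_k$. Define

$$\mathcal O(f)=F+s^3\sum_{j<k}G_{jk}F^{\{j,k\}}.$$

By Lemma C.1, $F=O_*(1)$, while the second term and its derivative along $f_u$ are $O_*(s)$. This proves part (1).

For part (2), we have $F\xi^{(N)}(h)=\partial_hF+s^2\sum_j\bar f_j\bar h_jF^{\{j\}}$. By Lemma C.1 and (C.1), the last sum is $\langle f,h\rangle F+O_*(s)$. The other order of multiplication is treated in the same way.

**C.2. Consequences of the Flux Estimate.** Put $X_b=(\mathcal G_b-N^{-1}I_b)X$. Its partial trace over $b$ vanishes. By Prop. 4.2,

$$\|\psi\|\le CM,\qquad\sum_b\|E^{-1}X_b\|^2\le CM^2/N^2,\qquad\sum_b\|E^{-1}\mathcal G_bX\|^2\le CM^2/N.$$

A *$b$-expression* is a sum $\sum_SA_SF^{S\cup b}$ over sets $S$ disjoint from $b$ with $|S|\le2$, where $A_S$ acts on $S\cup b$ and is centred on $S$. Its *size* is $(\sum_S|A_S|^2)^{1/2}$.

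Let $Z_b$ be $b$-expressions, and let $\Sigma^2$ be the sum of their squared sizes. Lemma C.1 gives

$$\sum_b|{\rm Tr}(Z_bX_b)|\le CM\Sigma/N.\tag{C.4}$$

If each $Z_b$ is antisymmetric on $b$, then ${\rm Tr}(Z_bX)=-\frac12{\rm Tr}(Z_bR^{-1}\mathcal G_bX)$ by (2.3). Hence

$$\sum_b|{\rm Tr}(Z_bX)|\le CM\Sigma s.\tag{C.5}$$

In the same identity, write $\mathcal G_bX=X_b+N^{-1}I_bX$ and use (C.2) and (C.4). For an antisymmetric two-site matrix $Z(x)$ that is Lipschitz in $x$, we obtain

$$\sum_b{\rm Tr}\big(Z(x_j)F^bX\big)=\Phi_X(f)\int{\rm Tr}(Z\,\Xi)\,dx+O(sM).\tag{C.6}$$

**C.3. Proof of Part (3).** The operator $\mathcal O=\mathcal O(f)$ acts as the identity at the sites $0$ and $N$. It therefore annihilates both the reservoir terms and $\sum_bI_bX$ under the trace, and so

$${\rm Tr}(\mathcal O\mathcal GX)=\sum_b{\rm Tr}(\mathcal OX_b).$$

Let $\mathcal O^b$ be defined like $\mathcal O$, with the sites of $b$ omitted. Then $\mathcal O^b-F^b$ is a $b$-expression of size $O(s)$. Define an operator symmetric on $b$ by

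$$\mathcal O_b=(F_j\otimes F_j)\,\mathcal O^b+s^3\sum_{k\notin b}(1+\pi_b)(G_{jk}\otimes F_j)\,F^{b\cup\{k\}}.$$

Here the last factor $F_j$ in each tensor product is the matrix $F_j$ placed at site $j+1$. Since $F_{j+1}-F_j=s^3(\bar f)'(x_j)+O(s^5)$, we can write

$$\mathcal O=\mathcal O_b+s^3Z(x_j)F^b+A_b,\qquad Z:=1\otimes(\bar f)'+G.\tag{C.7}$$

The remainder $A_b$ is a $b$-expression with three kinds of terms:

- terms of size $O(s^4)$;
- a term of size $O(s^3)$ on each of the two end bonds;
- the term $s^3\sum_kF_j\otimes(G_{j+1,k}-G_{jk})F^{b\cup\{k\}}$.

By (B.7), $|G_{j+1,k}-G_{jk}|\le C/m_{jk}$. The squared sizes of the $A_b$ thus add up to at most $Cs^6\log N$. By (C.4),

$$N^2\sum_b{\rm Tr}(A_bX_b)=O\big(sM\sqrt{\log N}\big).$$

We treat the other two terms of (C.7) in turn. We use the transpose of $I_b$ for the trace pairing, namely $I^t(u\otimes v)=J(v)\,u\otimes1-J(u)\,1\otimes v$.

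*The symmetric term.* Since ${\rm Tr}(\mathcal O_b\mathcal G_bX)=0$, this contributes $-N\sum_b{\rm Tr}\big((I^t\mathcal O_b)X\big)$. Now

$$I^t(F_j\otimes F_j)=s^2J(f)\,f\wedge1,\qquad I^t(u\otimes F_j+F_j\otimes u)=O(s|u|),$$

and the latter is antisymmetric. Hence $I^t\mathcal O_b$ differs from $s^2J(f)(f\wedge1)F^b$ by an antisymmetric $b$-expression of size $O(s^3)$. By (C.5), (C.6) and ${\rm Tr}_1\Xi=\frac12\omega'$, the contribution is

$$\Phi_X\int J(f)\,\omega'(f)\,dx+O(sM).\tag{C.8}$$

*The main term.* This is $s^{-1}\sum_b{\rm Tr}(ZF^bX_b)$. Put $h=\mu g$. By the choice of $G$, we have $\nabla_bZ=(1\wedge g)(1-i\alpha P)$. So the transpose of $\mathcal G_b$ maps $Z$ to

$$-(\nabla_bZ)(1+i\alpha P)=-1\wedge h.$$

Further, $I^tZ=J(f')1+v\otimes1+1\otimes v$, where $v=-{\rm Tr}_1((J\otimes1)G)$ is centred. By (C.3), $2v=-i\alpha[J,g]$ modulo scalars. The main term is therefore the trace of $X$ against

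$$-s^{-1}\sum_b(1\wedge h)F^b-s\sum_b\big(J(f')+v\otimes1+1\otimes v\big)F^b.\tag{C.9}$$

Since $f$ vanishes at both ends, $\sum_jJ(f'(x_j))=O(1)$. By (C.1), the second part of (C.9), including its sign, equals $\partial_{i\alpha[J,g]}F+O_*(s)$.

For the first part, we use the identity

$$1\wedge h=\big(F_j\otimes\bar h_j-\bar h_j\otimes F_{j+1}\big)+\bar h_j\otimes(F_{j+1}-F_j)-s\,\bar f_j\wedge\bar h_j.$$

The middle term contributes $O_*(s)$, since it is $O(s^3)$ and centred at $j$. We sum the first term by parts, using $(\bar h)'=\overline{h'}-\omega'(h)1$. By (3.1), $\omega'(h)=-J(f')$, so the scalar part again contributes $O_*(s)$. The first part of (C.9) thus equals

$$s^{-1}\big(\bar h_0F^{\{0\}}-\bar h_NF^{\{N\}}\big)+\partial_{h'}F+\sum_b(\bar f\wedge\bar h)F^b+O_*(s).$$

The vector $E(1-\nu_0)\psi$ has the factor $\omega_L$ at site $0$, and $\omega_L(\bar h_0)=0$. Hence

$$|{\rm Tr}(\bar h_0F^{\{0\}}X)|\le C\|\nu_0\psi\|\le CM/N.$$

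The same holds at site $N$, so the boundary terms contribute $O(sM)$. To the last sum we apply (C.6), noting that

$${\rm Tr}\big((\bar f\wedge\bar h)\Xi\big)=-{\rm Tr}\big((\bar f\otimes\bar g)(1-i\alpha P)(\omega\wedge J)\big)=i\alpha\beta(f,g).$$

Since $h'+i\alpha[J,g]=\mathcal L^\star f$, the main term equals

$$\partial_{\mathcal L^\star f}\Phi_X+\Phi_X\int i\alpha\beta(f,g)\,dx+O(sM).$$

Adding (C.8) and recalling (3.7), we obtain part (3). ∎
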